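# Aging and Density Fluctuations in the Desorption-Controlled Parking Process

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The one-dimensional parking process with unit desorption rate and immediate adsorption is studied on the infinite line, without a closure approximation. The coverage $\rho(t)$ is proved to follow a single rate equation up to an error $t^{-2/7+o(1)}$. This gives $\rho/(1-\rho)=L+2\log L+(4\log L-7)/L+\dots$ with $L=\log 2t$. The density fluctuations on the length scale $\sqrt t$ are proved to be Gaussian, and their two-time covariance is found in closed form. At long wavelengths the variance is half that of equilibrium hard rods at the same coverage, and the autocorrelation between times $s<t$ is $s/t$.

## I. Introduction

Rods that adsorb irreversibly on a line jam at a coverage of about $0.7476$ [1,2]. Arbitrarily weak desorption removes this obstruction. Krapivsky and Ben-Naim [3] and, independently, Jin, Tarjus and Talbot [4] argued that with immediate adsorption the uncovered fraction decays as $1/\log t$. The process then became a standard model of granular compaction [5].

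Its kinetics has been treated by simulation and by approximations, usually the assumption that neighboring gaps are independent. In this way logarithmic corrections, fluctuation spectra and the final relaxation rate at finite adsorption rate were estimated [3,6,7]. Talbot, Tarjus and Viot found numerically that the two-time density correlation depends only on the ratio of the two times [8]. Sibani and Boettcher described the insertions approximately as a Poisson process in logarithmic time [9]. We know of no published proof of these statements, and of no earlier formula for the aging function.

In this article we determine both the coverage and its fluctuations for the true dynamics, started from the empty line. The first result involves a probability $\Pi(a)$, defined in Section II for an equilibrium chain without insertions. Its cutoff parameter $T$ is here set equal to $t$.

**Theorem 1.** *Let $\alpha=\rho/(1-\rho)$. For every $\epsilon>0$,*
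$$\int_{\sqrt{\log t}}^{\alpha(t)}\frac{e^a\,da}{2a(1+a)\Pi(a)}=t+O(t^{5/7+\epsilon}).\tag{1}$$
*Consequently, with $L=\log 2t$,*
$$\alpha(t)=L+2\log L+\frac{4\log L-7}{L}+O(L^{-4/3}).\tag{2}$$

For the second result, let $X_i(t)$ be the left ends of the rods. For smooth compactly supported real $f$ and $t>0$, set
$$\xi^T_t(f)=\frac{\log T}{T^{1/4}}\Big[\sum_i f\big(X_i(tT)/\sqrt T\big)-\rho(tT)\sqrt T\int f\Big].\tag{3}$$

**Theorem 2.** *As $T\to\infty$, the finite-dimensional distributions and covariances of $\xi^T$ converge to those of a centered Gaussian field. For $s\le t$,*
$$E\,\xi_s(f)\xi_t(g)=\frac st\int\frac{dk}{2\pi}\,\hat f(k)\overline{\hat g(k)}\,e^{-k^2(t-s)/2}F(k^2s),\qquad F(z)=1-\frac{z-1+e^{-z}}{z^2}.\tag{4}$$

Independent exponential gaps would give $F\equiv1$, whereas $F(0)=1/2$.

Section II introduces the model and computes the insertion rate in local equilibrium. Section III bounds the true insertion rate. In Section IV we derive an evolution equation for the local density, and in Sections V and VI we solve it and obtain the two theorems. Section VII discusses the results.

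## II. The parking process and the free chain

Rods have unit length, and the gaps are $x_i=X_i-X_{i-1}-1<1$. At $t=0$ the line is filled to the jammed state of random sequential adsorption. Each rod then desorbs at rate one, and the event has two parts.

In the *move*, the rod is put back uniformly in its hole, so that $(x_i,x_{i+1})\to(U,1-U)(x_i+x_{i+1})$ with $U$ uniform. We regard it as the same rod. If a new gap $x$ is at least 1, an *insertion* follows, and $x$ is replaced by two gaps that divide $x-1$ uniformly. Rod $i$ therefore triggers insertions at rate
$$c_i=2\big(1-1/(x_i+x_{i+1})\big)_+.\tag{5}$$

Write $N_t(\phi)=\sum_i\phi(X_i)$. By Taylor expansion and summation by parts, the moves give $N(\phi)$ the drift and variance rate
$$-\sum_i\phi''(X_i)\Big[\frac{x_i}2+\frac{x_i(x_i+x_{i+1})}6\Big],\qquad \sum_i\phi'(X_i)^2\,\frac{x_i^2-x_ix_{i+1}+x_{i+1}^2}{3},\tag{6}$$
up to terms with one more derivative.

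*Conventions.* Let $T$ be large, $\Lambda=\log T$ and $n=\lceil\Lambda^{30}\rceil$. We consider times of order $S$, where $T^\delta\le S\le T^2$ and $\delta>0$ is fixed but arbitrary. The history up to time $r$ is $\mathcal F_r$.

A quantity is *negligible* if it is smaller than every power of $T$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le T^\epsilon B$ w.o.p. for every $\epsilon>0$. Such bounds survive polynomially many unions, and so hold uniformly in time and over regions of polynomial size. By Markov's inequality they also hold w.o.p. for conditional laws. Variables with polynomially bounded moments can be averaged without regard to the exceptional events. Martingales are estimated by Burkholder's inequality.

The process can be driven by Poisson points in space-time, each acting on the rod that covers it. An event reads and changes only a bounded neighborhood. Hence influence travels farther than $Cu$ in time $u$ with probability at most $e^{-u}$. The initial state is also exponentially localized, since an attempt that precedes all overlapping attempts succeeds and separates the line.

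We use locality in two ways. Distant regions are independent up to negligible events. Also, a configuration may be *truncated*, by setting all gaps outside a large enough window to zero.

*The free chain.* Suppressing insertions gives the Kipnis–Marchioro–Presutti chain [10], which we denote by $y$. It is linear:
$$y_i(u)=\sum_jy_j(0)K_u(j,i),$$
where $K_u$ is a random stochastic matrix (see also [11]). Its mean is $p_u(i-j)$, the continuous-time random-walk kernel of variance $u$. Independent exponential gaps form a reversible measure. We write $Z(u)$ for the stationary chain of mean one, driven by the same updates.

A linear functional $\sum f_iy_i(u)$ is pulled back to time zero by processing the updates in reverse order. Each update replaces both $f_j$ and $f_{j+1}$ by $Uf_j+(1-U)f_{j+1}$. This preserves unimodality and does not increase $\max f$. We claim that for $\lambda\ge1$,
$$\sum_jK_u(j,i)\le\lambda,\qquad \max_jK_u(j,i)\le C\lambda^{3/2}u^{-1/2},\tag{7}$$
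except with probability $Ce^{-\lambda/2}\log(2+u)$.

The proof is Nash's argument [12]. Start from $f=\delta_i$. The sum $\|f\|_1$ is a martingale, and Jensen's inequality gives $Ee^{\|f\|_1/2}\le Ee^{Z_i/2}=2$. So it stays below $\lambda$ except with probability $2e^{-\lambda/2}$.

Next, $\|f\|_2^2$ has drift $-\|\nabla f\|_2^2/3$. While $\|f\|_1\le\lambda$ and $M/2<\max f\le M$, we have $\|f\|_2^2\le\lambda M$. Moreover $f$ falls by $M/4$ within $O(\lambda/M)$ sites, so $\|\nabla f\|_2^2\ge M^3/(C\lambda)$. This stage therefore has mean duration at most $C\lambda^2/M^2$. By the Markov property it lasts longer than $C\lambda^3/M^2$ with probability at most $e^{-\lambda}$. Summing over dyadic $M$ proves (7).

A unimodal function is a mixture of indicators of nested intervals. Hence, for any sequence $d$,
$$\sum_jd_jK_u(j,i)\le\max_jK_u(j,i)\ \sup_I\sum_{j\in I}d_j,\tag{8}$$
where $I$ runs over intervals, including the empty one.

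Call a configuration *$(m,b)$-sparse* if $\sum_Ix_j\le m|I|+b$ for all intervals $I$. Let $y(0)$ be such a configuration, with $m\le1$ and $b\ge\Lambda^4$. Apply (7) with $\lambda=\Lambda^3$, and apply (8) to $d=y(0)-(1+\epsilon)mZ(0)$. A Chernoff bound for sums of the $Z_j$ then gives, for $u\le T^3$,
$$y_i(u)\le(1+\epsilon)mZ_i(u)+2b\Lambda^5u^{-1/2},\tag{9}$$
except with probability $e^{-\Lambda^3/3}$.

We also need a two-sided comparison, which adapts the hidden temperature of Ref. [13]. For a finite set $W$ and deterministic $y(0)$, there are variables $\theta_i$, independent of $(Z_l(u))_{l\in W}$, such that
$$(1-\eta)\theta_iZ_i(u)\le y_i(u)\le\theta_iZ_i(u)\quad(i\in W),\qquad\eta=\sum_{l\in W}\max_jK_u(j,l).\tag{10}$$

To see this, record at each update the fraction $Z_j/(Z_j+Z_{j+1})$ just before it. Exchanging this fraction with $U$ preserves the joint law, so the recorded fractions and update times are independent of $Z(u)$. They determine the reversed kernel $\hat K(i,j)=Z_j(0)K_u(j,i)/Z_i(u)$. Put
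$$\tilde Z_j=\sum_{l\notin W}Z_l(u)\hat K(l,j),\qquad\theta_i=\sum_j\hat K(i,j)\,y_j(0)/\tilde Z_j.$$
Then $1-\eta\le\tilde Z_j/Z_j(0)\le1$, which gives (10).

*The insertion rate.* Follow the pair of sites $(0,1)$ backward from time $n$. Its *cone* is the interval that absorbs a site whenever a bond at its edge is updated. The cone stays in $W=[-3n,3n+1]$ w.o.p.

Let $G^1(x)$ be the mean of $c_0(y(n))$ for $y(0)=x$, restricted to the event that the cone stays in $W$. Let $G^2$ be the same mean, further restricted to the event that an update touching the cone has produced a gap $\ge1$. Put $G=G^1-G^2$. When no such gap is produced, the true and free dynamics coincide on the cone. So $G$ is the rate of insertions that have no predecessor in their cone.

Both $G^1$ and $G^2$ are increasing functions of the gaps in $W$. They are Lipschitz with constant $O(n^2)$. Indeed, common updates contract the $\ell^1$ distance, and an update lands within $d$ of the threshold with probability $O(d)$.

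Let $R(a)$ be the average of $G$ over independent exponential gaps of mean $1/a$. Reversibility and the memoryless property give
$$R(a)=2e^{-a}\Pi(a).\tag{11}$$
Here $\Pi(a)$ refers to the free chain started from $Z+a\delta_0$, with an update of $(0,1)$ at time zero. It is the probability that, up to time $n$, the forward cone stays in $W$ and both gaps are below $a$ just before every further update touching it. We claim that
$$\Pi(a)=1-\frac6a+O(a^{-4/3}),\qquad\Pi'(a)=o(1),\qquad\sqrt\Lambda\le a\le\Lambda^2.\tag{12}$$

Let $\lambda=\log^2a$, and let $K(i)$ be the fraction of the extra mass $a$ at site $i$. Since $n\le a^{61}$, the following hold outside an event smaller than any power of $a$:

- all values of $Z$ met in the cone are below $\lambda$;
- by (7), no update after time $\lambda^4$ meets $K(i)>1/2$;
- before that time the cone has width at most $\lambda^5$ and contains at most $\lambda^{9}$ updates.

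A failure thus requires one of these early updates to produce $K(i)\ge1-e$, where $e=\lambda/a$.

Until one of the bonds $(-1,0)$, $(1,2)$ is updated, the pair $(0,1)$ is divided a geometric number of times, with mean $3/2$. Each division fails with probability $2(Z_0+Z_1)/(a+Z_0+Z_1)$. This phase contributes $6/a+O(a^{-2})$.

A later failure, at a pair $(i,i+1)$, requires its own mark $U$ to lie within $e$ of $\{0,1\}$. It also requires an earlier mark within $2\sqrt e$ of $\{0,1\}$. Suppose there is none, so that no site has held more than $1-2\sqrt e$. Consider the last update touching the cone at an outer bond of the pair, say $(i-1,i)$. Just after it, the pair already held at least $1-e$. So $K(i-1)\le e$ and $K(i)\le\sqrt e/2$. The pair then held at most $1-\frac32\sqrt e$, a contradiction. Later failures therefore have probability $O(\lambda^{18}e^{3/2})$, which proves the first part of (12).

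For the second part, scaling gives $a\Pi'(a)=E[\sum_{i\in W}(Z_i-1);\text{failure}]$. Up to the exceptional event, failure depends on only $O(\lambda^5)$ of the $Z_i$. The Cauchy–Schwarz inequality gives $a\Pi'=O(\lambda^3)$.

For $a>\Lambda^2$ the rate is negligible, and we freeze $\Pi$ at $\Pi(\Lambda^2)$. The insertion rate per unit length is
$$Q(\rho)=\rho\,R\big(\rho/(1-\rho)\big).$$
By (12), both $Q$ and $Q/(1-\rho)=aR(a)$ decrease for $a\ge\sqrt\Lambda$. We extend $Q$ by constants outside this range.

## III. Bounds on the insertion rate

Insertions change the lattice of gaps, so the process cannot be compared with the free chain site by site. It can be compared after summing over sites. If finitely many gaps are nonzero and $y(0)=x(0)$, then for all positive integers $k,q$,
$$E\sum_i(x_{i+1}+\dots+x_{i+k})^q(u)\le E\sum_i(y_{i+1}+\dots+y_{i+k})^q(u).\tag{13}$$
Related inequalities for convolutions under contractions appear in Ref. [14].

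Call the right side $\Psi_u(x(0))$. It is the mean of $\sum_i(\sum_jx_jf_{j-i})^q$ over a random unimodal $f$. Expand the power and write $f$ as a mixture of nested intervals. The coefficient of $x_{j_1}\cdots x_{j_q}$ becomes a mixture of the numbers $|\bigcap_l(j_l-I_l)|$, with the $I_l$ nested.

The size of an intersection of intervals is the smallest pairwise overlap. For nested intervals, each overlap can only grow when $j_l-j_{l'}$ moves toward zero. So merging two adjacent gaps cannot decrease $\Psi_u$, and neither can enlarging a gap. An insertion therefore cannot increase it. Hence $\Psi_{u-r}(x(r))$ is a supermartingale, which proves (13).

Suppose that a configuration is $(m,b)$-sparse, with $\Lambda^{-2}\le m\le C/\Lambda$ and $b\ge\Lambda^4$. Let $b^2\Lambda^{20}\le u\le T^3$, and truncate to a window of length $Cu$. By (9), for $k\le\Lambda^4$, $q\le\Lambda^2$ and any $\epsilon>0$,
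$$\Psi_u\le Cu\,[(1+\epsilon)m]^q\,E(Z_1+\dots+Z_k)^q.\tag{14}$$
On the exceptional event of (9) we use the Cauchy–Schwarz inequality and the Jensen bound $E(y_1+\dots+y_k)^{2q}\le(k+2q)^{2q}$. This costs only a factor $e^{O(\Lambda^2\log\Lambda)}$. Blocks far from the window contribute at most $k(Cu)^qe^{-u}$.

Two choices of $(k,q)$, namely $(2,\lfloor1/m\rfloor)$ and $(\lfloor\Lambda^4\rfloor,\lfloor\Lambda^2\rfloor)$, give the following at time $u$.

(i) The mean insertion rate in the window is at most $Cue^{-(1-\epsilon)/m}$.

(ii) The configuration is w.o.p. $((1+\epsilon)m,\Lambda^4)$-sparse.

*Removal of excess void.* We now show that, for every $\epsilon>0$ and at times $t$ of order $S$,
$$\text{the configuration is w.o.p. }\big((1+\epsilon)/\log S,\ \Lambda^4\big)\text{-sparse}.\tag{15}$$

Put $1/m_0=(1-\epsilon)\log t$, $u=t^{1-\epsilon/2}$ and $\ell=t^{1/2-\epsilon/8}$. Let $0\le\phi\le1$ be a smooth bump of width $\ell$, and let
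$$V=\sum_i\phi(X_i)x_i=\int\phi-N(\phi)+O(1).$$
During $[t/2-u,t/2]$ the moves change $V$ by $O_\prec(\ell t^{-\epsilon/4})$, by (6), and insertions lower it. So if $V>(1+3\epsilon)m_0\int\phi$ at the end, then $V>(1+2\epsilon)m_0\int\phi$ throughout.

In that case, at each time at least $\ell/\Lambda^2$ gaps satisfy $\phi(X_i)\ge\Lambda^{-2}$ and $(p_n*x)_i\ge(1+\epsilon)m_0$. For such a gap, apply (10) with $W=\{i\}$ and time $n$. By (7), $\theta_i\le2\Lambda^2$ w.o.p., so $\theta_i\ge(1+\epsilon/2)m_0$ with probability at least $\Lambda^{-4}$. The free gap then exceeds 1 with probability at least $\Lambda^{-4}t^{\epsilon-1}$. This forces a true insertion within distance $Cn$.

Apply the Chernoff bound over the $u/n$ time steps, counting at most $\ell$ insertions per step. It yields w.o.p. at least $\ell t^{\epsilon/3}$ insertions, each adding at least $\Lambda^{-2}/2$ to $N(\phi)$. This contradicts $N(\phi)\le C\ell$.

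Integrating over translates of $\phi$, the state at $t/2$ is $((1+C\epsilon)/\log t,C\ell)$-sparse. Now (ii) gives (15).

*Single insertions and pairs.* By (15) and (i), the insertion rate per unit length at time $r$, conditioned on $\mathcal F_{r-n}$, is $\prec1/S$. Tile space-time by cells of side $n$. Each cell contains $\prec1$ events, and cells at distance $Cn$ are conditionally independent. Comparison with Bernoulli variables gives
$$\#\{\text{insertions in a window of length }\ell\text{ during a time }u\}\prec1+\ell u/S\qquad(\ell,u\ge1).\tag{16}$$
The window may follow a rod, since the cells can be chosen one step in advance.

For any two unit intervals $I,I'$, we also have
$$E\big[\text{insertion rate in }I\text{ at time }r;\ \text{an insertion in }I'\text{ during }[r-n,r)\ \big|\ \mathcal F_{r-3n}\big]\prec S^{-2}.\tag{17}$$
For distant intervals this is conditional independence. Otherwise, truncate at time $r-3n$. The event that the truncated system has an insertion during $[r-2n,r-n]$ contributes $\prec S^{-2}$, by (i), (ii) and the Markov property.

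If there is no such insertion, the system follows the free chain from $r-2n$ until its first insertion, at some gap $j$. At that moment (9) gives $y\le mZ+\Lambda^{-4}$, with $m=(1+\epsilon)/\log S$. We therefore need $mZ_j\ge1-\Lambda^{-4}$, which has probability $\prec1/S$ per update.

Given this condition, $mZ_j-(1-\Lambda^{-4})$ is exponential with mean $m$, and it bounds $y_j-1$. The state after the insertion is thus dominated by $mZ'+\Lambda^{-4}$, where the $Z'_i$ are again independent exponentials. By (13), stationarity and Jensen's inequality, the subsequent rate is $\prec1/S$. This proves (17).

*Regularity.* Count labels from a tagged rod. Under the moves, both $x_i$ and $X_i$ have drift equal to half their lattice Laplacian. So $\sum_ip_{t-r}(i)X_i(r)$ is a martingale in $r$ apart from insertions. An insertion at label $j$ changes it by $O(\sum_{|i|\ge|j|}p_{t-r}(i))$. By (16), for $1\le u\le S$,
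$$X_0(t)-X_0(t-u)=\sum_ip_u(i)(X_i-X_0)(t-u)+O_\prec(u^{1/4}+u^{3/2}/S).\tag{18}$$
In particular, rods move by $\prec\sqrt u$.

Now take a space-time box of length $\prec\ell$ and duration $\prec\ell^2$, where $S^{2/7}\le\ell\le S^{3/7}$. Put $\omega=(\ell^2/S)^{1/3}$. We claim that there is a random number $m$ such that every run $I$ of gaps in the box satisfies
$$\sum_{i\in I}(x_i-m)\prec|I|^{1/2}+\omega|I|.\tag{19}$$

Let $s$ precede the box by $u=\omega S$. If $k$ consecutive rods are born after $s$, then (16), applied around the adjacent old rod, gives $k\prec1+ku/S$. Thus $k\prec1$. We may therefore tag a rod, present at time $s$, that stays within $\prec\ell$ of the box.

Use the unimodal weights $\phi_r=p_{t-r}*1_I$. The martingale part of $\sum_i\phi_r(i)x_i(r)$ is $\prec|I|^{1/2}$, because $\int\|\nabla\phi_r\|_2^2\,dr\le|I|$. An insertion at time $t-u'$ changes the sum by $O(\min(1,|I|/\sqrt{u'}))$. The change is negligible beyond distance $T^\epsilon(\ell+\sqrt{u'})$. Summing (16) over dyadic $u'$, all insertions together contribute $\prec1+|I|u/S$.

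Finally, the sum at time $s$ equals $|I|(m+O_\prec(\ell/\sqrt u))$, where $m=\sum_ip_u(i)x_i(s)$. Since $u/S=\ell/\sqrt u=\omega$, this proves (19).

Set $\tau=S^{4/7}$. For $\ell=\sqrt\tau$, the right side of (19) is $\prec|I|^{1/2}$. Then (18) shows that rods move by only $\prec S^{1/7}$ during a time $\tau$.

## IV. Evolution of the local density

We next replace local observables by their equilibrium values. This is a quantitative form of the Boltzmann–Gibbs principle [15], in which the error must be small relative to the rate $1/S$.

Let $H$ be $G^1$ or $G^2$, with $\gamma=1/S$, or a polynomial in $x_0,x_1$ with positive coefficients, with $\gamma=1$. Let $h(m)$ be its average over exponential gaps of mean $m$. Put $m_u=\sum_ip_u(i)x_i$. For configurations obeying (15) and (19), and for $T^\epsilon\le u\le\tau$,
$$E_xH(y(u))=h(m_u)+O_\prec(\gamma u^{-1/2}).\tag{20}$$

Indeed, the kernel is negligible beyond distance $\Lambda^2\sqrt u$. So (7), (8) and (19) give $y_i-m_uZ_i\prec u^{-1/4}$ on $W$. In (10) we have $\eta\prec u^{-1/2}$. Since $\theta_i$ is independent of $Z_i$, we may condition on $Z_i\in[1,2]$ and conclude that $\theta_i-m_u\prec u^{-1/4}$. Replace $\theta$ by $m_u$ on its exceptional event. Taking means in (10) then gives $E\theta_i=m_u+O_\prec(u^{-1/2})$.

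Let $g(\theta)=EH((\theta_iZ_i)_{i\in W})$. By monotonicity, the left side of (20) lies between the means of $g((1-O_\prec(u^{-1/2}))\theta)$ and $g(\theta)$, up to negligible terms. The first two derivatives of $g$ are $\prec\gamma$. This is clear for polynomials. For $G^1$ and $G^2$ it follows by differentiating the exponential densities and using $g\le2e^{-1/\max\theta}$, provided $m_u\ge\Lambda^{-2}$. For smaller $m_u$ both sides are negligible. Taylor's formula now gives (20).

For $u<T^\epsilon$ we use only $E_xH(y(u))\prec\gamma$, which follows from (9).

Now restore the insertions. Along the true process, the free prediction of $H$ at time $r$ is a martingale apart from its jumps at insertions. An insertion at time $r-u'$ changes $m_{u'}$ by $O(u'^{-1/2})$. By (20), it changes the prediction by $\prec\gamma(1+u')^{-1/2}$. By Lipschitz continuity, the change is negligible beyond distance $\Lambda^2(n+\sqrt{u'})$.

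Condition on $\mathcal F_{r-u}$. The first $n$ time units contain $\prec1$ relevant insertions, and afterwards the conditional rate is $\prec1/S$. The jumps therefore have total mean $\prec\gamma(u^{-1/2}+u/S)$. For $S^{2/7}\le u\le\tau$ we obtain
$$E[H(x(r))\mid\mathcal F_{r-u}]=h\big(m_u(r-u)\big)+O_\prec(\gamma u^{-1/2}).\tag{21}$$
By (17), the true rate $c_0(r)$ and $G(x(r-n))$ have conditional means differing by $\prec S^{-2}$. So (21) also holds for $H=c_0$, with $h(m)=R(1/m)$ and $\gamma=1/S$.

To define a local density, put $m_i=(p_\tau*x)_i$ and $\tilde X=p_\tau*X$. Then $\tilde X_i-\tilde X_{i-1}=1+m_i$, and (19) gives $\tilde X_i-X_i\prec S^{1/7}$. Let $\varrho(z)=1/(1+m_i)$ for $z\in(\tilde X_{i-1},\tilde X_i]$.

Consider deterministic test functions $\phi(z,r)\prec1$ that vary on a length $\ell\in[S^{3/7},S^{3/4}]$ and a time $\Delta=\min(\ell^2,S)$. This means that each derivative costs a factor $\prec1/\ell$ or $\prec1/\Delta$, and that $\phi$ is negligible outside a length $\prec\ell$. For these functions,
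$$\sum_i\phi(X_i)h(m_i)=\int\phi\,\varrho\,h(1/\varrho-1)\,dz+O_\prec(\gamma S^{1/7}).\tag{22}$$
The same holds with $h=\gamma=1$.

Let $A_r=\sum_i\phi(X_i,r)H_i(r)$, where $H_i$ is the translate of $H$. When $H=c$, let $A_r$ be the mean of this sum given $\mathcal F_{r-n}$. In both cases $A_r\prec\gamma\ell$. Put $A_r^u=E[A_r\mid\mathcal F_{r-u}]$.

By (21), $A^u_r$ equals the sum of $\phi\,h(m_u)$ over the rods at time $r-u$, up to $O_\prec(\gamma\ell u^{-1/2})$. This error also covers the displacement of the rods, which is $\prec S^{1/7}$. It covers the newly born rods too, by (16) and (17). With $\tau_1=S^{2/7}$, Eq. (19) then gives $A_r^{\tau_1}-A_r^\tau\prec\gamma\ell\tau_1^{-1/4}$.

Sampled at spacings $\tau_1$ and $\tau$ respectively, $A-A^{\tau_1}$ and $A^{\tau_1}-A^\tau$ are martingale differences. Their integrals over a time $t-s\le\Delta$ are therefore $\prec\gamma\ell\sqrt{\Delta\tau_1}$ and $\prec\gamma\ell\tau_1^{-1/4}\sqrt{\Delta\tau}$. Shifting the time by $\tau$ costs $\prec\gamma\ell\tau$. Altogether,
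$$\int_s^tA_r\,dr=\int_s^t\!\!\int\phi\,\varrho\,h(1/\varrho-1)\,dz\,dr+O_\prec(\gamma\Delta\mathcal E),\qquad\mathcal E=S^{3/14}+\ell S^{-2/7}.\tag{23}$$

The bracket in (6) has average $m(1+m)/2$. Applying (23) to it and to $c$, we arrive at
$$\Big[\int\phi\varrho\,dz\Big]_s^t=\int_s^t\!\!\int\Big(\varrho\,\partial_r\phi-\frac{\phi''}{2\varrho}+Q(\varrho)\phi\Big)dz\,dr+\mathcal M(\phi)+O_\prec(\mathcal E).\tag{24}$$

The noise $\mathcal M$ has mean zero and consists of two parts. One is the martingale of the moves. The other is $\sum_{\rm ins}\phi-\int A_r\,dr$ with $H=c$, where $\phi$ is evaluated at the triggering rod. Cut into time blocks of length $n$, the second part is a sum of two martingales, over the even and the odd blocks. By (6) and (16), $\mathcal M\prec\ell^{1/2}$.

## V. Approach to complete coverage

Let $\bar\rho=\bar a/(1+\bar a)$ solve $d\bar\rho/dt=Q(\bar\rho)$ with $\bar a(0)=\sqrt\Lambda$. Then
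$$t=\int_{\sqrt\Lambda}^{\bar a(t)}\frac{e^a\,da}{2a(1+a)\Pi(a)}.\tag{25}$$
At the times considered, (12) gives $1-\bar\rho\sim1/\log t$ and $Q(\bar\rho)\sim1/(t\log^2t)$. We show that $\varrho$ follows $\bar\rho$. By locality we may work on a ring of length $T^3$, where the preceding estimates hold everywhere at once.

*A comparison equation.* On each dyadic time interval, let $\tilde\rho=\chi*\varrho$, where $\chi$ is a smooth mollifier of length $\ell=S^{3/7}$ and duration $\ell^2$. By (19), $\varrho$ oscillates by $\prec\omega=S^{-1/21}$ on its support. In $\chi*(1/\varrho)-1/\tilde\rho$ the linear terms cancel, so the gradient of this difference is $\prec\omega^2/\ell$. Using $\chi$ as the test function in (24), we find
$$\partial_t\tilde\rho=\partial_z(D\,\partial_z\tilde\rho+e_1)+Q(\tilde\rho)+e_0,\qquad e_1\prec S^{-11/21},\quad e_0\prec S^{-22/21}.\tag{26}$$
Here $D=1/(2\tilde\rho^2)\in[1/2,2]$. At dyadic times, $\tilde\rho$ jumps by $\prec\omega$.

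We use two standard facts about $\partial_t-\partial_zD\partial_z$ with measurable $D\in[1/2,2]$ [16]. The fundamental solution over a time $u$ is at least $u^{-1/2}/C$ at distances up to $\sqrt u$. The solution with zero initial data and source $\partial_ze$ is at most $C\sqrt u\,\sup|e|$.

The linear response to the errors and jumps after time $s$ is therefore $\prec s^{-1/42}$. Let $w$ solve (26) with the same $D$, without errors or jumps, and with $w(s)=\tilde\rho(s)$. Subtract the linear response from $\tilde\rho$. Since $Q$ decreases, adding to $w$ a constant bound on that response gives a supersolution, and subtracting it gives a subsolution. Thus w.o.p.
$$|\tilde\rho(z,t)-w(z,t)|\le s^{-1/50}\qquad(t\ge s).\tag{27}$$
Take $s=\sqrt t$. By (15), $w(s)\ge\bar\rho(0)$, so $w(t)\ge\bar\rho(t-s)$. This yields $\tilde\rho(t)\ge\bar\rho(t/2)$ w.o.p.

*Exclusion of overshoot.* For the opposite bound we must show that the void was not exhausted at early times. First,
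$$1-\rho(t)\ge1/(Ct)\quad\text{for large }t.$$
Let $\vartheta(z)=e^{2\pi iX}$, where $X$ is the first left end to the right of $z$. Then $E|\vartheta(z)-\vartheta(0)|\le2\pi(z+2)(1-\rho)$. Choose a half-integer $z$ close to $Ct$. Translation invariance gives $E\vartheta(z)=-E\vartheta(0)$, and locality gives $E\vartheta(z)\overline{\vartheta(0)}=-|E\vartheta(0)|^2+o(1)$. Hence $E|\vartheta(z)-\vartheta(0)|\ge1-o(1)$, as required.

Call a time $s$ *good* if $1-\rho(s)\ge1/(200\log s)$. There are arbitrarily large good times. Otherwise, by independence of distant regions, the state at time $T^{1/10}$ would be w.o.p. $(3/(20\Lambda),T^{1/5})$-sparse. Then (i) would give $d\rho/dt\le T^{-3}$ at $t=T$, for all large $T$. So $1-\rho(T)\le T^{-2}$, contrary to the bound just proved.

Start $w$ at a large good time $s$. By independence of distant regions, averages of $1-w(s)$ over lengths $s^2$ are w.o.p. at least $1/(300\log s)$. Also $w(r)\ge\bar\rho(r-s/2)$. Thus $1-w$ solves a linear equation with killing rate
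$$Q(w)/(1-w)\le C/(r\log r).$$
The integral of this rate over $[s,s^4]$ is bounded. The lower bound on the fundamental solution therefore gives $1-w(z,s^4)\ge1/(C\log s)$ everywhere.

It follows that $w(s^4)\le\bar\rho(s^\kappa)$ for an absolute constant $\kappa$. By comparison,
$$\bar\rho(t-s)\le w(t)\le\bar\rho(t+s^\kappa)\qquad(t\ge s^4).$$
Put $\nu=2\kappa+4$. For $t\in[s^\nu,s^{\nu^2}]$, Eq. (27) now gives
$$\varrho(z,t)-\bar\rho(t)\prec t^{-\beta}\tag{28}$$
with an absolute constant $\beta\in(0,1/7]$. In particular all these times are good. By induction every large time is good, and (28) holds at all the times considered.

*Linearization.* Let $f\prec1$ be a test function of width $\ell$, with $t^{3/7}\le\ell\le C\sqrt t$. Let $P_v$ denote convolution with a Gaussian of variance $v$, and take
$$\phi(\cdot,r)=\frac{Q(\bar\rho(t))}{Q(\bar\rho(r))}\,P_{v(r)}f,\qquad v(r)=\int_r^t\frac{dr'}{\bar\rho(r')^2}.\tag{29}$$
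This solves $\partial_r\phi+\phi''/(2\bar\rho^2)+Q'(\bar\rho)\phi=0$, and its prefactor is $O(r/t)$.

Divide $[t^{2/3},t]$ into $O(\Lambda)$ intervals on which $r$ and the width of $\phi$ change by bounded factors, and apply (24) on each. The terms linear in $\varrho-\bar\rho$ cancel. The quadratic terms are bounded by (28) and $Q''\prec1/S$. The initial term is $\prec\ell t^{-1/3}$. Therefore
$$N_t(f)-\bar\rho(t)\int f=\mathcal M(\phi)+O_\prec(\ell t^{-2\beta}+t^{3/14}),\qquad\mathcal M(\phi)\prec\ell^{1/2}.\tag{30}$$

This improves (28). Take $\ell=S^{3/7}$, and let $f$ be the Gaussian probability density of variance $\ell^2/\bar\rho^2$ centered at a rod $X_0$. Since (30) holds uniformly in the center, $N(f)-\bar\rho\prec S^{-2\beta}+S^{-3/14}$.

On the other hand, (28) gives $X_i-X_0-i/\bar\rho\prec\ell S^{-\beta}$ for $i\prec\ell$. Expand $f(X_i)$ to second order in this quantity and sum by parts. With the local central limit theorem, we get
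$$N(f)=\bar\rho-\bar\rho^2\sum_ip_{\ell^2}(i)\,(1+x_i-1/\bar\rho)+O_\prec(S^{-2\beta}+1/\ell).$$
By the proof of (19), the average $\sum_ip_{\ell^2}(i)x_i$ determines $\varrho$ a time $S^{6/7}$ later, up to $O_\prec(S^{-1/7})$. So $\beta$ may be replaced by $\min(2\beta,1/7)$. After finitely many steps, $\beta=1/7$.

Now take $\ell=\sqrt t$ in (30) and average. Since $E\mathcal M=0$,
$$\rho(t)-\bar\rho(t)\prec t^{-2/7}.\tag{31}$$
With $T=t$, Eqs. (25) and (31) give (1). Inserting (12) and integrating by parts, we find
$$2t=e^\alpha\alpha^{-2}\big(1+7/\alpha+O(\alpha^{-4/3})\big).$$
Inverting this relation gives (2) and completes the proof of Theorem 1.

## VI. Fluctuations and aging

Consider a linear combination $\sum_j\xi^T_{t_j}(f_j)$. By (30) and (31), it equals $\Lambda T^{-1/4}\mathcal M(\phi)$ up to $O_\prec(T^{-1/28})$. Here $\phi$ is the sum of the corresponding solutions (29). It satisfies $\phi=O(r/T)$, and
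$$\phi(z\sqrt T,rT)\to\varphi(z,r)=\sum_{j:\,t_j>r}\frac r{t_j}\,(P_{t_j-r}f_j)(z).$$

Divide time into blocks of duration $d=T^{1/10}$. Discard the insertion noise in the first $n$ time units of each block. The discarded terms form a martingale of variance $\prec\sqrt T\,n/d$, which is too small to matter.

Let $B_k$ be the remaining insertion noise in block $k$, and let $M_k$ be the increment of the martingale of the moves. Both have mean zero given the history at the start of the block. Moreover $B_k\prec1$ and $M_k\prec T^{-1/5}$. We compute their sums of squares.

The sum $\sum M_k^2$ differs from the predictable variation by $O_\prec(\sqrt d)$. The variance coefficient in (6) has equilibrium average $m^2$. So (23) and (28) give
$$\sum_kM_k^2\sim\iint\bar\rho\,\bar a^{-2}\,\phi'^2\,dz\,dr.$$

In $\sum B_k^2$, the compensator of each block is $\prec T^{-2/5}$. Ordered pairs of distinct insertions have intensity $\prec S^{-2}$, by (17) or by two uses of the conditional rate bound. Their weighted number within common blocks therefore has mean $\prec d$. Only the diagonal terms survive, and applying (23) and the noise bound to $\phi^2$ gives
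$$\sum_kB_k^2\sim\sum_{\rm ins}\phi^2\sim\iint Q(\bar\rho)\,\phi^2\,dz\,dr.$$

Finally, $\sum|B_k|\prec\sqrt T$, so the cross terms are $\prec T^{3/10}$. All the errors are smaller than $\sqrt T/\Lambda^2$ by a power of $T$ in $L^1$. Using the asymptotics after (25), we obtain
$$\frac{\Lambda^2}{\sqrt T}\sum_k(B_k+M_k)^2\to\sigma^2=\iint\Big[(\partial_z\varphi)^2+\frac{\varphi^2}r\Big]dz\,dr\quad\text{in }L^1.\tag{32}$$

McLeish's theorem [17] states that a martingale-difference array is asymptotically normal with variance $\sigma^2$ if its largest term tends to zero in $L^2$ and its sum of squares tends to $\sigma^2$ in probability. It applies here, and (32) also gives convergence of the variance.

Polarizing (32), the covariance at wave number $k$ between times $s\le t$ is
$$\int_0^s\frac{r^2}{st}\Big(k^2+\frac1r\Big)e^{-k^2(t+s-2r)/2}\,dr=\frac st\,e^{-k^2(t-s)/2}\int_0^1(zv^2+v)\,e^{-z(1-v)}\,dv,$$
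where $z=k^2s$. The last integral is $F(z)$. This proves Theorem 2.

## VII. Discussion

Equation (2) settles the comparison between the two estimates of Ref. [3]. The uncovered fraction is asymptotic to $1/\log t$, with no factor $\log\log t$.

The assumption of independent gaps fails in two ways. For the coverage the failure is small. Independent exponential gaps, conditioned to be shorter than a rod, see only the first division in the derivation of (12). They give $4/a$ in place of $6/a$, and hence 5 in place of 7 in (2).

For the fluctuations the failure occurs at leading order. Equilibrium hard rods have number variance $\rho(1-\rho)^2\sim1/\log^2t$ per unit length. The true structure factor is smaller by the factor $F(k^2t)$, which rises from $1/2$ to 1.

The origin of the factor $1/2$ is visible in (32). An excess of rods created at time $r$ suppresses later insertions, and only a fraction $r/t$ of it remains at time $t$. In equilibrium, insertions and losses supply equal amounts of noise, whereas here there are no losses. For wide test functions the normalized autocorrelation tends to $s/t$, which accounts for the data collapse reported in Ref. [8].

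In Theorem 2 the time tends to infinity first, with the window proportional to $\sqrt t$, and the long-wavelength limit is taken afterwards. We have not treated the opposite order of limits, and the exponent $2/7$ is not claimed to be optimal. Aging at finite adsorption rate, and the two-dimensional problem raised in Ref. [3], lie outside the present method.
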